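\documentclass[twoside]{amsart}

\usepackage{amssymb}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem*{Clteo}{Clifford theorem}
\newtheorem*{Cateo}{Castelnuovo theorem}
\newtheorem*{Seteo}{Secant formula}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}

\title[Effective square roots of line bundles]
{A sharp bound for the number \\ of effective square roots of a line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A line bundle of degree $2d$ on a curve of genus $g$ has $4^g$ square roots.
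We determine how many of them can be effective when $1\leqslant d\leqslant (g+2)/3$ and $g\geqslant 2$.
The maximum is $\sum_{i\leqslant d}\binom{2g+1}{i}$, and it is attained only by
the $d$-th power of the pencil of degree two on a hyperelliptic curve.
This is also the maximal number of points of order two on a translate of $W_d$ in a Jacobian.
The corresponding sharp bound is proved for roots with any given number of sections.

On hyperelliptic curves the bounds are proved for all $d\leqslant g-1$.
In particular, no translate of a hyperelliptic theta divisor contains more than
$4^g-\binom{2g+1}{g}$ points of order two.
\end{abstract}

\maketitle

\section{Introduction}
The square roots of the canonical bundle of a curve are its theta characteristics,
and the effective ones correspond to the theta constants which vanish.
One can ask, more generally, how many square roots of a given line bundle of degree $2d$, $d\leqslant g-1$,
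can be effective. In other words, how many half-periods can lie on a translate of
the variety $W_d$ of effective divisor classes?
Hyperelliptic curves provide a classical example, in which the effective roots are
enumerated by sets of branch points, and their number is
\begin{gather}\label{BDef}
 B(g,d)=\sum_{i=0}^{d}\binom{2g+1}{i}=\sum_{l\geqslant 0}\binom{2g+2}{d-2l}.
\end{gather}
We prove that this example is the unique extremal one among all curves and all line bundles
as long as $d\leqslant (g+2)/3$, and among all line bundles on hyperelliptic curves for every $d\leqslant g-1$.

The problem of counting effective square roots was considered by Marcucci and Pirola \cite{MP}.
They proved that a theta divisor on a principally polarized abelian variety contains
at most $4^g-2^g$ half-periods, and applied their estimates to curves.
The bound was improved in \cite{APS}, and then Pareschi and Salvati Manni \cite{PS} obtained $4^g-3^g$,
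see also \cite{Par} for points of higher order.
The last bound is attained by products of elliptic curves, and never by a Jacobian of dimension $g\geqslant 2$.
Moreover, for fixed $d$ the estimate for square roots which it gives, see \cite[\S\,4.4]{PS},
grows exponentially in $g$, while $B(g,d)$ is a polynomial.
In \cite[\S\,4.5]{PS} it is suggested that for irreducible theta divisors the maximum is the hyperelliptic value
$B(g,g-1)=4^g-\binom{2g+1}{g}$, and this is verified there for all translates in genus two.
The halves of a point of a hyperelliptic curve, and torsion points on its varieties $W_d$, were studied in \cite{Zar}.

Section 2 fixes the notation, recalls the classical results which are used, and contains four auxiliary lemmas.
The main theorem (Theorem~\ref{T:Main}) is stated and proved in Section 3.
Its principal ingredient is Theorem~\ref{T:Count}, which bounds the number of effective roots of a line bundle
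in terms of the dimension of its linear series.
Section 4 gives consequences for theta divisors, extends the range to $d\leqslant 2g/5$ in large genus,
and treats all degrees in genera up to four.
Section 5 summarizes the results and describes the cases which remain open.

\section{Preliminaries}
\subsection{Square roots}
All curves are smooth, connected and projective over $\Complex$.
Let $C$ be a curve of genus $g$ with canonical bundle $K$.
For a line bundle $M$ of degree $2d$ and $k\geqslant 0$ put
\begin{align*}
 n_k(M)&=\#\{L\in\Pic^d(C)\mid L^{2}\cong M,\ h^0(L)=k+1\},&
 N_k(M)&=\sum_{l\geqslant k}n_l(M).
\end{align*}
Thus $N_0(M)$ is the number of effective square roots of $M$.
By a \emph{half-period} we mean any of the $4^g$ points of $\Jac(C)$ killed by $2$.
Let $W^k_d\subset \Pic^d(C)$ be the locus of line bundles with at least $k+1$ sections, and $W_d=W_d^0$.
If $L_0^2\cong M$, then $N_k(M)$ is the number of half-periods on the translate $W_d^k-L_0$.

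A divisor is called \emph{even} if all its coefficients are even.
Binomial coefficients with negative lower entry are zero, and so $B(g,t)=0$ for $t<0$.
The equality of the two sums in \eqref{BDef} is Pascal's rule.

\subsection{Hyperelliptic curves}\label{ss:Hyp}
Let $C$ be hyperelliptic of genus $g\geqslant 2$. Denote by $\iota$ the involution, by $H$ the line bundle of degree two with two sections,
and by $R=\{w_1,\dots,w_{2g+2}\}$ the set of Weierstrass points.
A subset of $R$ is identified with a reduced divisor.
We use the following facts, see \cite[Ch.\,IIIa]{Mum} and \cite[Ch.\,I]{ACGH}.
\begin{itemize}
\item For $0\leqslant m\leqslant g$ every divisor of $|H^m|$ is a sum of $m$ divisors of $|H|$.
\item If $\deg L=d\leqslant g-1$ and $h^0(L)\geqslant k+1$, then $L\cong H^k(E)$ with $E$ effective of degree $d-2k$.
\item The map $S\mapsto H^{-|S|/2}(S)$ from subsets of $R$ of even cardinality to half-periods
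is surjective and two-to-one.
\end{itemize}
Let $d\leqslant g-1$. For $S\subset R$ of cardinality $d-2l$, $l\geqslant 0$, the bundle $H^l(S)$ is a square root of $H^d$.
It has exactly $l+1$ sections and base divisor $S$, so these roots are pairwise different. Hence
\begin{gather}\label{HypLower}
 N_k(H^d)\geqslant \sum_{l\geqslant k}\binom{2g+2}{d-2l}=B(g,d-2k).
\end{gather}

\subsection{Symmetric products}\label{ss:Sym}
Let $C_d$ be the $d$-th symmetric product of $C$. The tangent space of the Jacobian is $T=H^0(K)^\ast$.
For an effective divisor $D$ let $T_D\subset T$ be the annihilator of $H^0(K(-D))$.
It is the image of the differential of Abel's map at $D$, and
$\dim T_D=\deg D+1-h^0(D)$.

Denote by $\theta$ the class of the theta divisor and its pull-back to $C_d$,
and by $x$ the class of the divisor $p+C_{d-1}$ on $C_d$. For $d\leqslant g$ one has
\cite[Ch.\,I, \S\,5 and Ch.\,VIII]{ACGH}
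\begin{gather}\label{Poincare}
 [W_{d}]=\frac{\theta^{g-d}}{(g-d)!},\qquad \int_{C_d}x^i\theta^{d-i}=\frac{g!}{(g-d+i)!}.
\end{gather}
Let $X\subset C_d$ be a closed subscheme of pure dimension $r$. Consider the morphism
\begin{gather}\label{PhiDef}
 \Phi_X\colon X\times C_{g-r}\to \Pic^{2d-g+r}(C),\qquad (D,P)\mapsto \Oc(2D-P)
\end{gather}
between schemes of dimension $g$. Its degree is the intersection number of a translate of $W_{g-r}$
with the direct image of $[X]$ under $D\mapsto\Oc(2D)$.
Multiplication by two pulls $\theta$ back to $4\theta$, and therefore
\begin{gather}\label{PhiDeg}
 \deg\Phi_X=4^r\int_X\frac{\theta^r}{r!}.
\end{gather}

\subsection{Classical theorems}
The first two statements can be found in \cite[Ch.\,III, \S\S\,1, 2]{ACGH},
and the third is \cite[Ch.\,VIII, Lemma\,3.2]{ACGH}.
\begin{Clteo}
If $0\leqslant \deg L\leqslant 2g-2$, then $h^0(L)\leqslant \frac12\deg L+1$.
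Equality holds only if $L$ is trivial, or canonical, or $C$ is hyperelliptic and $L$ is a power of $H$.
\end{Clteo}

\begin{Cateo}
If $C$ is mapped birationally onto a non-degenerate curve of degree $\nu$ in $\Proj^r$, $r\geqslant 2$, then
\begin{gather}\label{Castelnuovo}
 g\leqslant \sum_{i\geqslant 1}\max\big\{0,\ \nu-1-i(r-1)\big\}.
\end{gather}
\end{Cateo}

\begin{Seteo}
Let $M$ be a line bundle of degree $\nu$ with $h^0(M)=r+1$, and $0\leqslant r\leqslant d\leqslant \nu$.
Let $X\subset C_d$ be the determinantal subscheme on which the evaluation map from $H^0(M)$
to the rank $d$ vector bundle with fibres $H^0(M|_D)$ is not injective.
Then $X$ has pure dimension $r$, and
\begin{gather}\label{Secant}
 [X]=\sum_{i=0}^{d-r}\binom{\nu-g-r}{i}\frac{x^i\theta^{d-r-i}}{(d-r-i)!}.
\end{gather}
\end{Seteo}
The points of $X$ are the divisors of degree $d$ contained in some member of $|M|$.
The upper entry of the binomial coefficient in \eqref{Secant} may be negative.

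We also need the local B\'ezout inequality \cite[Corollary\,12.4]{Ful}:
if $n$ holomorphic functions have an isolated common zero on a manifold of dimension $n$,
then the length of their zero scheme at this point is at least the product of their orders of vanishing.

\subsection{Auxiliary lemmas}
The first lemma reduces the count of roots with several sections to the count of roots with one section.
\begin{lemma}\label{L:Reduce}
For a general effective divisor $Q$ of degree $k$
\begin{gather*}
 n_k(M)\leqslant n_0\big(M(-2Q)\big),\qquad h^0\big(M(-2Q)\big)=\max\{0,\,h^0(M)-2k\}.
\end{gather*}
\end{lemma}
\begin{proof}
The roots $L$ with $h^0(L)=k+1$ are finite in number, so $h^0(L(-Q))=1$ for all of them at once,
and $L\mapsto L(-Q)$ is the required injection.
In characteristic zero a linear series has vanishing orders $0,1,2,\dots$ at a general point.
Applying this $k$ times we get the second assertion.
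\end{proof}

\begin{lemma}\label{L:Crude}
Let $N$ be a line bundle of degree $2j\geqslant 0$ on a curve $Y$ of genus $h\geqslant 0$. Then
\begin{gather*}
 n_l(N)\leqslant 4^{j-l}\binom{h}{j-l}.
\end{gather*}
\end{lemma}
\begin{proof}
The cases $h=0$ and $l>j$ are evident. By Lemma~\ref{L:Reduce} we may assume $l=0$,
and by the Riemann--Roch theorem $j\leqslant h$.
Take $X=Y_j$ in \eqref{PhiDef}. By \eqref{Poincare} and \eqref{PhiDeg} the degree of $\Phi_X$ is $4^j\binom{h}{j}$.
Let $D$ run over the $n_0(N)$ divisors with $2D\in|N|$ and $h^0(D)=1$.
For a general $P\in Y_{h-j}$ we have $T_D\oplus T_P=T$ for all these $D$.
So the points $(D,P)$ lie in one fibre of $\Phi_X$, and $\Phi_X$ is unramified at each of them.
\end{proof}

In Section 3 the same argument is applied to a singular scheme $X$.
For this we need to know that $T_P$ avoids the tangent cones of $X$.
\begin{lemma}\label{L:Cone}
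Let $D\in C_d$ satisfy $h^0(D)=1$, and let $\Zc\subset T_D$ be a closed algebraic cone
of dimension $r\leqslant g-d+1$. Then $T_P\cap\Zc=\{0\}$ for a general $P\in C_{g-r}$.
\end{lemma}
\begin{proof}
The condition $T_P\cap\Zc\neq\{0\}$ is closed on the open subset of $C_j$ where $\dim T_P=j$.
If the lemma fails, let $j\leqslant g-r$ be the least number such that
this condition holds for a general $P\in C_j$.
For $j\leqslant g-d$ and general $P$ one has $h^0(D+P)=1$, and so $T_P\cap T_D=\{0\}$. Hence
\begin{gather}\label{jRange}
 r\leqslant g-d+1\leqslant j\leqslant g-r.
\end{gather}

We use Terracini's argument. Choose a product $U\subset C^j$ of disjoint coordinate discs
so that for all $(p_1,\dots,p_j)\in U$ and $P=p_1+\dots+p_j$
\begin{gather*}
 \dim T_{2P}=\min\{2j,g\},\qquad T_P\cap\Zc\neq\{0\},\qquad T_{P-p_i}\cap\Zc=\{0\}\quad\text{for all }i.
\end{gather*}
This is possible by Lemma~\ref{L:Reduce} applied to $K$, and by the minimality of $j$.
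Let $\varphi(p)\in T$ be evaluation of differentials at $p$ in the local coordinate, and
\begin{gather*}
 \psi\colon U\times(\Complex^\ast)^j\to T,\qquad \psi(p,a)=\sum_{i=1}^j a_i\varphi(p_i).
\end{gather*}
The image of the differential of $\psi$ is spanned by the vectors $\varphi(p_i)$, $\varphi'(p_i)$, so it is $T_{2P}$.
Thus $\psi$ has constant rank $\rho=\min\{2j,g\}$, and $\dim\psi^{-1}(\Zc)\leqslant r+2j-\rho$.
On the other hand, a non-zero vector of $T_P\cap\Zc$ has all its coefficients $a_i$ different from zero.
So $\psi^{-1}(\Zc)$ maps onto $U$ with fibres of positive dimension, and $\dim\psi^{-1}(\Zc)\geqslant j+1$.
We obtain $\min\{2j,g\}\leqslant r+j-1$, which contradicts \eqref{jRange}.
\end{proof}

The last lemma is an estimate of Littlewood--Offord type. It is proved by a coupling with the simple random walk.
\begin{lemma}\label{L:Walk}
Let a non-empty family of functions
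\begin{gather*}
 F_a(\varepsilon)=\sum_{i=1}^n u_{a,i}\,\varepsilon_i-2c_a,\qquad a\in\Ac,
\end{gather*}
be given on $\{\pm1\}^n$, where $u_{a,i}=\pm1$ and the $c_a$ are non-negative integers.
Suppose that $F_a+F_b\leqslant 0$ everywhere whenever $a\neq b$.
Let $3\leqslant m\leqslant n$ and $m\equiv n \pmod 2$. Then
\begin{gather*}
 \#\big\{\varepsilon\mid \max_a F_a(\varepsilon)\geqslant m\big\}\leqslant
 \#\big\{\eta\in\{\pm1\}^n\mid |\eta_1+\dots+\eta_n|\geqslant m\big\},
\end{gather*}
and the inequality is strict if all $c_a$ are positive.
\end{lemma}
\begin{proof}
For $0\leqslant s\leqslant n$ put $F_a^s=\sum_{i\leqslant s}u_{a,i}\varepsilon_i-2c_a$ and $\xi_s=\max_aF_a^s$.
Since $F_a^s$ is the average of $F_a$ over $\varepsilon_{s+1},\dots,\varepsilon_n$,
we have $F_a^s+F_b^s\leqslant0$ for $a\neq b$. Evidently,
\begin{gather*}
 \xi_0\leqslant0,\qquad \xi_s\equiv s \pmod 2,\qquad \xi_{s+1}\leqslant \xi_s+1.
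\end{gather*}
Suppose that $s<n$ and $\xi_s=F_a^s\geqslant1$. Then $F_b^s\leqslant-\xi_s\leqslant \xi_s-2$ for all $b\neq a$.
So the choice $\varepsilon_{s+1}=-u_{a,s+1}$ gives $\xi_{s+1}=\xi_s-1$. We call it the descending choice.

Define a bijection $\varepsilon\mapsto\eta$ of $\{\pm1\}^n$ by $\eta_{s+1}=\pm\varepsilon_{s+1}$,
with a sign depending on $\varepsilon_1,\dots,\varepsilon_s$ as follows.
Put $\zeta_s=|\eta_1+\dots+\eta_s|$. If $\xi_s\geqslant1$ and $\zeta_s\geqslant1$,
the sign is such that the descending choice gives $\zeta_{s+1}=\zeta_s-1$. Otherwise the sign is plus.

We claim that $\xi_s\leqslant\zeta_s$ for all $s$. This is true for $s=0$, and the two numbers have the same parity.
If $\xi_s\leqslant\zeta_s-2$, or if $\xi_s=\zeta_s=0$, then $\xi_{s+1}\leqslant \xi_s+1\leqslant\zeta_{s+1}$.
If $\xi_s=\zeta_s\geqslant1$, then either $\zeta$ increases or both numbers decrease.
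This proves the claim, and for $s=n$ it gives the inequality.

Now let all $c_a$ be positive, so that $\xi_0\leqslant\zeta_0-2$.
Take the vector $\eta$ whose first $(n+m)/2$ entries are $+1$ and whose other entries are $-1$. Then $\zeta_n=m$.
The inequality $\xi_s\leqslant\zeta_s-2$ persists while $\zeta$ increases.
At a step where $\zeta$ decreases, either $\xi_s\geqslant1$ and $\xi$ decreases as well,
or $\xi_{s+1}\leqslant1\leqslant m-2\leqslant\zeta_{s+1}-2$.
Hence $\xi_n\leqslant m-2$, and this $\eta$ does not come from a vector counted on the left hand side.
\end{proof}

\section{Main Theorem}
\begin{teo}\label{T:Main}
Let $C$ be a curve of genus $g\geqslant2$, let $M$ be a line bundle of degree $2d$ on $C$
with $1\leqslant d\leqslant g-1$, and let $0\leqslant 2k\leqslant d$.
Suppose that at least one of the following conditions holds:
\begin{itemize}
\item[(a)] $d\leqslant (g+2)/3$;
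\item[(b)] $C$ is hyperelliptic;
\item[(c)] the series $|M|$ does not map $C$ birationally onto a curve.
\end{itemize}
Then
\begin{gather}\label{MainIneq}
 N_k(M)\leqslant B(g,d-2k)=\sum_{i=0}^{d-2k}\binom{2g+1}{i}.
\end{gather}
Equality holds if and only if $C$ is hyperelliptic and $M\cong H^d$.
\end{teo}

\begin{rem}
Condition (a) puts no restriction on the curve or on the line bundle.
For $d=2k$ the theorem reduces to the equality case of Clifford theorem.
\end{rem}

The proof rests on the following bound. The degree count of Lemma~\ref{L:Crude} gives $4^d\binom{g}{d}$,
which for small $d$ exceeds the required value about $2^d$ times.
To improve it we replace $C_d$ by the smaller scheme of divisors contained in members of $|M|$,
and use the fact that the equations of this scheme have no linear terms at a square root.

\begin{teo}\label{T:Count}
Let $M$ be a line bundle of degree $2d$ on a curve of genus $g$, where $1\leqslant d\leqslant g$, and let
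$h^0(M)=r+1$ with $0\leqslant r\leqslant\min\{d,\,g-d+1\}$. Then $n_k(M)=0$ for $2k>r$, and for $2k\leqslant r$
\begin{gather}\label{CountIneq}
 n_k(M)\leqslant 4^{r-2k}\binom{g}{r-2k}\,\frac{1}{2^{c}}\binom{2c}{c},\qquad c=d-r+k.
\end{gather}
\end{teo}

\begin{proof}
By Lemma~\ref{L:Reduce} we may replace $M$ by $M(-2Q)$. If $2k>r$, the new bundle has no sections,
and so no effective roots. Otherwise $(d,r)$ is replaced by $(d-k,r-2k)$, and the assumptions still hold.
Thus it is enough to consider $k=0$ and $c=d-r$.

Let $X\subset C_d$ be the scheme from the secant formula, with $\nu=2d$.
By \eqref{Poincare}, \eqref{Secant} and Vandermonde's identity
\begin{align*}
 \int_X\frac{\theta^r}{r!}&=\sum_{i=0}^{c}\binom{2d-g-r}{i}\frac{g!}{r!\,(c-i)!\,(g-d+i)!}\\
 &=\binom{g}{r}\sum_{i=0}^{c}\binom{2d-g-r}{i}\binom{g-r}{c-i}=\binom{g}{r}\binom{2c}{c}.
\end{align*}
So \eqref{PhiDeg} gives
\begin{gather}\label{DegX}
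 \deg\Phi_X=4^r\binom{g}{r}\binom{2c}{c}.
\end{gather}

Let $D$ be one of the $n_0(M)$ divisors with $2D\in|M|$ and $h^0(D)=1$. We examine $X$ near $D$.
Let $f_0$ be a section of $M$ with divisor $2D$, and complete it to a basis $f_0,\dots,f_r$ of $H^0(M)$.
Each $f_i$ defines a section $\hat f_i$ of the vector bundle on $C_d$ with fibres $H^0(M|_{D'})$.
Since $h^0(M(-D))=h^0(D)=1$, the sections $\hat f_1,\dots,\hat f_r$ are linearly independent near $D$.
Therefore $X$ is locally the zero scheme of the image of $\hat f_0$ in the quotient bundle of rank $c$.

The section $\hat f_0$ vanishes at $D$ to order at least two.
Indeed, let $p$ be a point of multiplicity $m$ in $D$, and $z$ a coordinate centred at $p$.
The part near $p$ of a divisor $D'$ close to $D$ is given by a polynomial $z^m+a(z)$ with $\deg a<m$.
The coefficients of these polynomials $a$, for all $p$, are coordinates on $C_d$ centred at $D$.
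In a trivialization of $M$ we have $f_0=z^{2m}v(z)$ with $v$ holomorphic, and
\begin{gather*}
 f_0\equiv a(z)^2\,v(z) \pmod{z^m+a(z)}.
\end{gather*}
Weierstrass division is linear over functions of the coefficients of $a$.
So the coefficients of the remainder lie in the square of the maximal ideal at $D$.
We conclude that near $D$ the scheme $X$ is a complete intersection defined by $c$ functions
of order at least two.

Abel's map is an immersion at $D$, and it identifies the tangent cone of $X$ at $D$
with a cone $\Zc_D\subset T_D$ of dimension $r$.
By Lemma~\ref{L:Cone} there is a divisor $P\in C_{g-r}$ with $h^0(P)=1$ such that
$T_P\cap\Zc_D=\{0\}$ for all our divisors $D$.
The tangent cone of $X\times C_{g-r}$ at $(D,P)$ is $\Zc_D\times T_P$, and on it the differential
of $\Phi_X$ is $(y,y')\mapsto 2y-y'$. This vanishes only at the origin.
Hence all the points $(D,P)$ are isolated in the fibre of $\Phi_X$ over $M(-P)$.

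Near $(D,P)$ this fibre is defined in the manifold $C_d\times C_{g-r}$, of dimension $c+g$,
by the $c$ equations of $X$ and $g$ further equations.
By the local B\'ezout inequality its length at $(D,P)$ is at least $2^c$.
A complete intersection is Cohen--Macaulay, so the germ of $\Phi_X$ at $(D,P)$ is finite and flat,
and its degree equals this length.
Counting the points of a general nearby fibre we find $2^c\,n_0(M)\leqslant\deg\Phi_X$.
Together with \eqref{DegX} this gives \eqref{CountIneq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
In view of \eqref{HypLower} we have to prove \eqref{MainIneq}, and to show that equality implies
that $C$ is hyperelliptic and $M\cong H^d$. Put $t=d-2k$.

If $t=0$, then by Clifford theorem a root with $k+1$ sections exists only on a hyperelliptic curve,
and it equals $H^k$. Since $B(g,0)=1$, the theorem holds in this case.
If $h^0(M)\leqslant1$, then $N_0(M)\leqslant1$ and $N_1(M)=0$, so \eqref{MainIneq} holds strictly.
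From now on $t\geqslant1$ and $h^0(M)\geqslant2$.

\smallskip
\emph{Case} (c).
Let $F$ be the base divisor of $|M|$, and $Y$ the normalization of the image of $C$.
We get a morphism $\pi\colon C\to Y$ of degree $e\geqslant2$, and a line bundle $N$ on $Y$ such that
\begin{gather*}
 |M|=\{F+\pi^\ast E\mid E\in|N|\},\qquad e\deg N+\deg F=2d.
\end{gather*}
We describe the effective roots of $M$ in terms of $Y$, in the way which is used for
theta characteristics of double covers, see \cite{Mum,Bea}.
Let $h$ be the genus of $Y$, let $\Sigma$ be the set of points $y\in Y$ with $\pi^\ast y$ even, and $b=|\Sigma|$.
A point of $\Sigma$ contributes at least $e/2$ to the degree of the ramification divisor.
So $2g-2\geqslant e(2h-2)+be/2$, that is
\begin{gather}\label{RH}
 b+4h\leqslant 4+\frac{4(g-1)}{e}\leqslant 2g+2.
\end{gather}

If $F+\pi^\ast E$ and $F+\pi^\ast E'$ are both even, then $E-E'$ is even outside $\Sigma$.
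Hence there is a reduced divisor $E_0$, disjoint from $\Sigma$, such that every $E\in|N|$
with $F+\pi^\ast E$ even has the form
\begin{gather*}
 E=E_0+S+2G,\qquad S\subset\Sigma,\quad G\geqslant0.
\end{gather*}
We may assume that such an $E$ exists, and then $F+\pi^\ast(E_0+S)$ is even for all $S\subset\Sigma$.
To a pair $(S,A)$, where $A$ is an effective square root of $N(-E_0-S)$, assign the family of divisors
\begin{gather*}
 \tfrac12\big(F+\pi^\ast(E_0+S)\big)+\pi^\ast G,\qquad G\in|A|.
\end{gather*}
It is a linear subspace of dimension $h^0(A)-1$ in $|L|$ for some square root $L$ of $M$.
For every effective root $L$ the space $|L|$ is covered by finitely many of these subspaces, and so equals one of them.
Therefore $N_k(M)$ is at most the number of pairs $(S,A)$ with $h^0(A)\geqslant k+1$.

Put $\delta=\deg N-\deg E_0$, so that $\delta\leqslant 2d/e\leqslant d$.
If $h^0(A)=l+1$ and $\deg A=l+i$, then $|S|=\delta-2l-2i$. By Lemma~\ref{L:Crude}
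\begin{gather}\label{CoverSum}
 N_k(M)\leqslant\sum_{l\geqslant k}\sum_{i\geqslant0}\binom{b}{\delta-2l-2i}\,4^i\binom{h}{i}.
\end{gather}
Divide a set of $4h$ elements into $h$ quadruples. Choosing two elements in each of $i$ quadruples
we see that $6^i\binom{h}{i}\leqslant\binom{4h}{2i}$. Consequently, for any $s$
\begin{gather}\label{Vand}
 \sum_{i\geqslant0}\binom{b}{s-2i}4^i\binom{h}{i}\leqslant
 \sum_{j\geqslant0}\binom{b}{s-j}\binom{4h}{j}=\binom{b+4h}{s}.
\end{gather}
This inequality is strict if $h\geqslant1$ and $1\leqslant s\leqslant b+4h$.
Indeed, then some term with $j\geqslant1$ in the middle sum is positive.
If $j$ is odd, this term has no counterpart on the left, and if $j$ is even, it exceeds its counterpart.

From \eqref{RH}, \eqref{CoverSum} and \eqref{Vand} we obtain
\begin{gather}\label{CoverFinal}
 N_k(M)\leqslant\sum_{l\geqslant k}\binom{2g+2}{\delta-2l}=B(g,\delta-2k)\leqslant B(g,d-2k).
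\end{gather}
Suppose that equality holds. Then $\delta=d$, so $e=2$, $F=0$, and $b+4h=2g+2$.
Moreover \eqref{Vand} is an equality for $s=t$, which forces $h=0$.
Thus $C$ is hyperelliptic and $M\cong H^d$.

\smallskip
\emph{Case} (a).
By case (c) we may assume that $|M|$ maps $C$ birationally onto a curve of degree at most $2d$ in $\Proj^r$.
Here $r\geqslant2$, and $r\leqslant d$ by Clifford theorem.
If $r-1\geqslant d/2$, then \eqref{Castelnuovo} gives
\begin{gather*}
 g\leqslant\Big(\frac{3d}{2}-1\Big)+(d-1)+\Big(\frac d2-1\Big)=3d-3,
\end{gather*}
contrary to the assumption $g\geqslant 3d-2$. Hence $2r\leqslant d+1$, that is
\begin{gather}\label{rSmall}
 d-1-r\geqslant r-2\geqslant0.
\end{gather}
Since $r\leqslant d\leqslant g-d+1$, Theorem~\ref{T:Count} applies.
In it $c\geqslant1$, and so $\binom{2c}{c}\leqslant 2^{2c-1}$. For $0\leqslant 2l\leqslant r$ we get
\begin{gather}\label{nlUpper}
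 n_l(M)\leqslant 2^{d+r-3l-1}\binom{g}{r-2l}.
\end{gather}

We compare this with the corresponding term of \eqref{BDef}. Put $s=d-2l$, then $1\leqslant s\leqslant d$.
Choosing one element from each of $s$ out of $g+1$ disjoint pairs, and using $g+1\geqslant3d-1>2s$, we find
\begin{gather*}
 \binom{2g+2}{s}\geqslant2^s\binom{g+1}{s}=2^s\,\frac{g+1}{s}\binom{g}{s-1}>2^{s+1}\binom{g}{s-1}.
\end{gather*}
For $1\leqslant i\leqslant d-1$ one has $g-i+1\geqslant 2i$, and so $\binom{g}{i}\geqslant2\binom{g}{i-1}$.
The difference between $s-1$ and $r-2l$ is $d-1-r$. Thus \eqref{rSmall} and \eqref{nlUpper} give
\begin{gather*}
 \binom{2g+2}{d-2l}>2^{d-2l+1}\,2^{r-2}\binom{g}{r-2l}\geqslant n_l(M).
\end{gather*}
For $2l>r$ we have $n_l(M)=0$. Summation over $l\geqslant k$ shows that \eqref{MainIneq} holds strictly.

\smallskip
\emph{Case} (b).
We write $\equiv$ for isomorphism of line bundles up to a power of $H$.
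Fix a square root $L_0$ of $M$. A vector $\varepsilon\in\{\pm1\}^{2g+1}$ determines a unique set $S\subset R$
of even cardinality such that, for $i\leqslant 2g+1$, $w_i\in S$ exactly when $\varepsilon_i=1$. Put
\begin{gather*}
 L_\varepsilon=L_0\otimes H^{-|S|/2}(S).
\end{gather*}
Every square root of $M$ is obtained from exactly two vectors $\varepsilon$.

Call an effective divisor $D$ \emph{primitive} if $D$ and $\iota D$ have no common point.
In particular, it contains no Weierstrass point.
Every effective divisor is the sum of a primitive divisor, a subset of $R$, and divisors of $|H|$.
Let $\Ac$ be the set of pairs $a=(D,V)$, with $D$ primitive and $V\subset R$, such that $\Oc(D)\equiv L_0(V)$.
This set is not empty.

We claim that two different pairs $(D,V)$, $(D',V')$ from $\Ac$ satisfy
\begin{gather}\label{Separation}
 \deg D+\deg D'+|V\sd V'|\geqslant2g+2,
\end{gather}
where $\sd$ denotes symmetric difference. The left hand side is the degree of the divisor
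$D+\iota D'+(V\sd V')$, which belongs to $|H^m|$ for some $m$.
If $m\leqslant g$, this divisor is a sum of divisors of $|H|$.
Then its multiplicities at Weierstrass points are even, and so $V=V'$.
It is also $\iota$-invariant, so $D-\iota D=D'-\iota D'$, and comparison of positive parts gives $D=D'$.
This proves \eqref{Separation}.

For $a=(D,V)$ put $c_a=\deg D$, and for $i\leqslant 2g+1$ put $u_{a,i}=1$ if $w_i\in V$ and $u_{a,i}=-1$ otherwise.
With $n=2g+1$ the function $F_a$ from Lemma~\ref{L:Walk} is
\begin{gather*}
 F_a(\varepsilon)=2g+1-2\,\big|(S\sd V)\setminus\{w_{2g+2}\}\big|-2\deg D.
\end{gather*}
For a different pair $a'=(D',V')$ the triangle inequality and \eqref{Separation} give
\begin{gather*}
 F_a+F_{a'}\leqslant4g+2-2\big(|V\sd V'|-1+\deg D+\deg D'\big)\leqslant0.
\end{gather*}

Suppose that $h^0(L_\varepsilon)\geqslant k+1$. Then $L_\varepsilon\cong H^k(E)$ with $E$ effective of degree $t$.
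Write $E$ as the sum of a primitive divisor $D$, a set $U\subset R$, and divisors of $|H|$.
Then $a=(D,\,S\sd U)$ belongs to $\Ac$, and
\begin{gather*}
 F_a(\varepsilon)\geqslant 2g+1-2|U|-2\deg D\geqslant2g+1-2t.
\end{gather*}
Since $t\leqslant g-1$, Lemma~\ref{L:Walk} applies with $m=2g+1-2t\geqslant3$, and
\begin{gather*}
 2N_k(M)\leqslant\#\big\{\eta\mid|\eta_1+\dots+\eta_{2g+1}|\geqslant2g+1-2t\big\}
 =2\sum_{i=0}^{t}\binom{2g+1}{i}.
\end{gather*}
This is \eqref{MainIneq}. If equality holds, then $c_a=0$ for some $a$.
This means that $L_0(V)\equiv\Oc$ for some $V\subset R$, and so $M\cong L_0^2\cong H^d$.
\end{proof}

\section{Corollaries and applications}
We first restate the main theorem in terms of half-periods.
Then we show that in large genus its range can be enlarged,
and that for fixed $d$ a large number of effective roots always comes from a double cover.
The section ends with the curves of genus at most four.

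\subsection{Half-periods on translates}
\begin{cor}\label{C:Wd}
Let $g\geqslant2$, $1\leqslant d\leqslant(g+2)/3$, and $0\leqslant 2k\leqslant d$.
A translate of $W^k_d$ in the Jacobian of a curve $C$ of genus $g$ contains at most $B(g,d-2k)$ half-periods.
Some translate contains exactly this number if and only if $C$ is hyperelliptic.
\end{cor}

\begin{exam}
For $g\geqslant4$ a translate of the surface $W_2$ contains at most $2g^2+3g+2$ half-periods.
For $g\geqslant7$ a translate of the threefold $W_3$ contains at most $\binom{2g+2}{3}+2g+2$ half-periods.
\end{exam}

\begin{cor}\label{C:Theta}
Let $\Theta$ be any translate of the theta divisor in the Jacobian of a hyperelliptic curve of genus $g\geqslant2$.
Then $\Theta$ contains at most
\begin{gather*}
 4^g-\binom{2g+1}{g}
\end{gather*}
half-periods. More generally, for $1\leqslant m\leqslant(g+1)/2$ the number of half-periods
at which $\Theta$ has multiplicity at least $m$ does not exceed $B(g,g+1-2m)$.
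For each $m$ equality holds if and only if $\Theta$ is symmetric.
\end{cor}
\begin{proof}
Write $\Theta=W_{g-1}-L_0$. By Riemann's singularity theorem the multiplicity of $W_{g-1}$ at $L$ is $h^0(L)$.
Apply case (b) of Theorem~\ref{T:Main} with $d=g-1$, $k=m-1$ and $M=L_0^2$.
The divisor $\Theta$ is symmetric exactly when $L_0^2\cong K\cong H^{g-1}$.
\end{proof}
Thus the value suggested in \cite[\S\,4.5]{PS} is the maximum over all translates on hyperelliptic Jacobians.
For $g=2$ this is the content of \cite[Lemma\,3.1]{PS}.

\subsection{Large genus}
\begin{cor}\label{C:Large}
There is a number $g_0$ such that for $g\geqslant g_0$ and $1\leqslant d\leqslant2g/5$
every line bundle $M$ of degree $2d$ on a curve $C$ of genus $g$ satisfies $N_0(M)\leqslant B(g,d)$,
with equality only if $C$ is hyperelliptic and $M\cong H^d$.
\end{cor}
\begin{proof}
By Theorem~\ref{T:Main} we may assume that $\lambda=d/g$ lies in $[1/3,2/5]$,
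and that $|M|$ is birational, of dimension $r$.
Put $\rho=d-g/6$. Then $2d-3\rho>0\geqslant 2d-4\rho$. If $r-1\geqslant\rho$, then \eqref{Castelnuovo} gives
$g<\sum_{i=1}^3(2d-i\rho)=g$, which is absurd. So $r<d-g/6+1$.
By Theorem~\ref{T:Count} and $\binom{2c}{c}\leqslant4^c$
\begin{gather*}
 N_0(M)\leqslant\sum_{k\geqslant0}2^{d+r-3k}\binom{g}{r-2k}\leqslant2^{d+r+1}\binom{g}{r}.
\end{gather*}
Let $\Ent(y)=-y\log y-(1-y)\log(1-y)$. By Stirling's formula, uniformly in $\lambda$,
\begin{gather*}
 \log\binom{2g+2}{d}-\log\Big(2^{d+r+1}\binom{g}{r}\Big)\geqslant g f(\lambda)-O(\log g),\\
 f(\lambda)=2\Ent(\lambda/2)-(2\lambda-1/6)\log2-\Ent(\lambda-1/6).
\end{gather*}
On the interval $[1/3,2/5]$
\begin{gather*}
 f'(\lambda)=\log\frac{2-\lambda}{\lambda}-\log\frac{4(7-6\lambda)}{6\lambda-1}<\log5-\log12<0,
\end{gather*}
so $f(\lambda)\geqslant f(2/5)>1.000-0.440-0.544>0$.
Hence $N_0(M)<\binom{2g+2}{d}\leqslant B(g,d)$ for large $g$.
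\end{proof}

For fixed $d$ the number $B(g,d)$ has order $g^d$. Without a double cover the order drops at least to $g^{\lfloor d/2\rfloor}$.
\begin{cor}\label{C:Double}
Let $d\geqslant 1$, $g\geqslant2$ and $g>(2d-1)(d-1)$. If a line bundle $M$ of degree $2d$ has more than $B(g,\lfloor d/2\rfloor)$
effective square roots, then $|M|$ maps $C$ two-to-one onto its image.
\end{cor}
\begin{proof}
There are at least two effective roots, so $h^0(M)\geqslant2$. By \eqref{Castelnuovo} the series $|M|$ is not birational.
We use the notation from the proof of case (c).
If $e\geqslant4$, then $\delta\leqslant d/2$, and \eqref{CoverFinal} contradicts the assumption.
If $e=3$, then $b=0$, $\delta\leqslant2d/3$, and $4h\leqslant2g+1$ by \eqref{RH}. Now \eqref{CoverSum} gives
\begin{gather*}
 N_0(M)\leqslant\sum_{i\leqslant d/3}4^i\binom{h}{i}\leqslant\sum_{i\leqslant d/3}\binom{4h}{i}\leqslant B(g,\lfloor d/3\rfloor),
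\end{gather*}
again a contradiction. So $e=2$.
\end{proof}

\subsection{Low genus}
\begin{exam}\label{E:Low}
For $2\leqslant g\leqslant4$ the conclusion of Theorem~\ref{T:Main} holds for all curves and all $d\leqslant g-1$.
Cases (a) and (b) leave only non-hyperelliptic curves of genus $3$ or $4$ with $d=g-1$.

In genus $3$, if $M\not\cong K$, then $h^0(M)=2$ and case (c) applies.
For $M\cong K$ we have $N_0(M)=28<29=B(3,2)$ and $N_1(M)=0$.

In genus $4$, if $M\not\cong K$, then $r=2$, and Theorem~\ref{T:Count} gives $n_0(M)\leqslant96$ and $n_1(M)\leqslant1$.
For $M\cong K$ we have $n_0(M)=120$, and $n_1(M)\leqslant1$ because the canonical curve lies on a single quadric.
In both cases $N_0(M)<130=B(4,3)$ and $N_1(M)<10=B(4,1)$.
\end{exam}

These results support the following statement. Its case $d=g-1$, $k=0$ contains the suggestion of
\cite[\S\,4.5]{PS} restricted to Jacobians.
\begin{conj}\label{C:All}
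The conclusion of Theorem~\ref{T:Main} holds without any of the conditions \textup{(a)}, \textup{(b)}, \textup{(c)}.
\end{conj}

\section{Conclusion and discussion}
Theorem~\ref{T:Main} solves the problem of counting effective square roots, considered in \cite{MP},
for line bundles of degree $2d$ with $d\leqslant(g+2)/3$.
It gives the \emph{exact maximum over all curves and all line bundles}, for roots with any prescribed
least number of sections, and identifies the extremal pairs.
In large genus the count of all effective roots is settled up to $d\leqslant2g/5$ (Corollary~\ref{C:Large}).
On hyperelliptic curves the problem is solved \emph{in all degrees}, which gives the sharp bound
for half-periods on arbitrary translates of a hyperelliptic theta divisor (Corollary~\ref{C:Theta}).

We have not proved Conjecture~\ref{C:All}. It remains open when $g\geqslant5$, the curve is not hyperelliptic,
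the series $|M|$ is birational, and $d$ is beyond the ranges above.
This includes the case $M\cong K$, so our results do not show that hyperelliptic curves have
the largest number of vanishing theta constants.
For $M\cong K$ the scheme $X$ used in Theorem~\ref{T:Count} is the whole symmetric product,
and the degree count gives only the useless bound $g\,4^{g-1}$ of Lemma~\ref{L:Crude}.
Nothing is claimed here about abelian varieties which are not Jacobians.

\end{document}
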